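# A short, computer-free proof of the Barnes–Jaffe theorem on cubes in the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes and Jaffe proved that the least number of translates of $\{0,1\}^n$ covering $(\mathbb Z/q\mathbb Z)^n$ is $(\Lambda_q+o(1))(q/2)^n$, where $1\le\Lambda_q\le2$ and $\Lambda_3\ge 7/4$. We give a short, self-contained proof. One half-page argument gives the upper bound for all $q$ at once. The bound $\Lambda_3\ge7/4$ previously rested on a computer search. We replace the search by a counting argument, which also improves the constant.

## 1. Introduction

Write $\mathbb Z_q=\mathbb Z/q\mathbb Z$. A *cube* in $\mathbb Z_q^n$ is a translate of $\{0,1\}^n$. Let $T(n,q)$ be the least number of cubes that cover $\mathbb Z_q^n$; this is $T(n,q,2)$ in the notation of [1].

**Theorem.** *For each $q\ge3$ there is a constant $1\le\Lambda_q\le2$ such that*
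$$T(n,q)=(\Lambda_q+o(1))\,(q/2)^n .$$
*Moreover, $\Lambda_3\ge 16/9>7/4$.*

With $7/4$ in place of $16/9$, this is the main theorem of Barnes and Jaffe [1].

### Previous proofs

The known proof has three substantial parts.

1. **The upper bound for $q=3$.** Barnes and Jaffe use self-dual subspaces of a symplectic space and random graphs with all degrees odd. Kuang and Wang [2] prove $T(n,3)\le2(3/2)^n-1$ by the simplest earlier argument we know. They prove a parity lemma for graphs, encode even induced subgraphs as cubes, check the covering property by cases, and count the subgraphs using spanning trees.

2. **The passage to general $q$.** Barnes and Jaffe prove a separate lifting theorem, using a second random construction.

3. **The lower bound for $q=3$.** Barnes and Jaffe quote the computer-assisted result $T(9,3)=68$ (see [3]). With the inequality $T(n+1,3)\ge\lceil\frac32T(n,3)\rceil$ of Östergård and Riihonen [4], it gives $\Lambda_3\ge1.7755\ldots$. Without a search, Kuang and Wang obtain $\Lambda_3>1.62227$.

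### What is new

Section 2 replaces parts 1 and 2 by a single argument. We define the cover directly in $\mathbb Z_q^n$ by one vector equation. It is a cover because $u\cdot Au=0$ for an alternating matrix $A$. It is small because a nonzero point satisfies the equation with probability at most $2^{1-n}$. No lifting theorem or enumeration of subgraphs is needed. If one quotes $T(9,3)=68$, as [1] does, then Section 2 alone proves the Barnes–Jaffe theorem, since $68(2/3)^9>7/4$.

Section 3 replaces the computer search in part 3 by a proof that can be checked by hand. It gives $\Lambda_3\ge16/9=1.7777\ldots$, and a change of weights gives $\Lambda_3\ge 38/21=1.8095\ldots$. To our knowledge, both improve on all earlier bounds. This argument is asymptotic and does not determine $T(9,3)$.

No result from the references is used in the proofs, but several ideas are borrowed. Random alternating matrices over $\mathbb F_2$ appear in both [1] and [2], and for $q=3$ our cover is that of [2] with the symbols renamed. The idea of properly 3-colouring the cycle $\mathbb Z_q$ comes from [1]. The duality step, also present in [1, 2], is familiar from the "Lights Out" theorem [5]. The small parameter $\theta$ in Lemma 2 was suggested by Ozarow's use of auxiliary noise in source coding [6].

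## 2. The limit exists and lies between 1 and 2

**Proposition 1.** *For all $q\ge3$ and $n\ge1$, we have $T(n,q)\le 2(q/2)^n-1$.*

*Proof.* Let $A$ be a symmetric $n\times n$ matrix over $\mathbb F_2$ with zero diagonal. Then $u\cdot Au=0$ for every $u\in\mathbb F_2^n$, because the off-diagonal terms cancel in pairs. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb F_2^n$. Representing $\mathbb Z_q$ by $\{0,\dots,q-1\}$, put
$$
v_i(t)=\begin{cases}0&\text{if } t=0,\\ e_i&\text{if } t\text{ is odd},\\ Ae_i&\text{if } t\text{ is even and nonzero}.\end{cases}
$$
Cyclically consecutive residues always fall under different cases of this definition. Set
$$
v(s)=\sum_{i=1}^n v_i(s_i),\qquad S=\{s\in\mathbb Z_q^n: v(s)=0\}.
$$

*The cubes $s+\{0,1\}^n$ with $s\in S$ cover the torus.* Suppose $x$ is not covered. As $s$ runs over $x-\{0,1\}^n$, the vector $v(s)$ runs over the coset
$$v(x)+\operatorname{span}\{v_i(x_i)+v_i(x_i-1):1\le i\le n\}.$$
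This coset misses $0$, so $v(x)$ is outside the span. Hence some $u\in\mathbb F_2^n$ satisfies
$$u\cdot v(x)=1,\qquad u\cdot v_i(x_i)=u\cdot v_i(x_i-1)\quad\text{for all }i.$$
Thus at least two of the three bits $0,\ u_i,\ (Au)_i$ equal $u\cdot v_i(x_i)$. The majority of three bits $0,\alpha,\beta$ is $\alpha\beta$, so $u\cdot v_i(x_i)=u_i(Au)_i$. Summing over $i$ gives $1=u\cdot Au=0$, a contradiction.

*For some $A$, the set $S$ is small.* Choose the entries of $A$ above the diagonal independently and uniformly. If $s$ has no nonzero even coordinate, then $v(s)=0$ only when $s=0$. There are at most $q^n-2^n$ other points $s$. For such a point, fix $j$ with $s_j$ even and nonzero, and condition on the entries of $A$ outside row and column $j$. For each $i\ne j$, the $i$th coordinate of $v(s)$ is then $A_{ij}$ plus a constant. These are $n-1$ independent uniform bits, so $\Pr(s\in S)\le2^{1-n}$. Therefore
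$$\mathbb E|S|\le1+2^{1-n}(q^n-2^n)=2(q/2)^n-1.\qquad\blacksquare$$

Put $\rho_n=T(n,q)(2/q)^n$. Counting points gives $\rho_n\ge1$, and Proposition 1 gives $\rho_n\le2$. As observed in [4], a cube in $\mathbb Z_q^{n+1}$ meets exactly two of the $q$ layers $x_{n+1}=\text{constant}$, each in an $n$-dimensional cube. So $2T(n+1,q)\ge qT(n,q)$, which says that $\rho_n$ is nondecreasing. Hence $\rho_n$ converges to some $\Lambda_q\in[1,2]$.

## 3. The lower bound for $q=3$

The cubes in $\mathbb Z_3^n$ are exactly the sets
$$Q_s=\{x:x_i\ne s_i\text{ for all }i\},\qquad s\in\mathbb Z_3^n.$$
Now let $\{Q_s:s\in S\}$ be any minimum cover, and let $m(x)$ be the number of its cubes that contain $x$. The average of $m$ is $2^n|S|/3^n=\rho_n\le2$.

We first show that the cubes through a typical point agree pairwise in at least about half of the coordinates. We then average over axis-parallel lines.

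Write $d$ for Hamming distance. Fix $0<\varepsilon<\frac12$ and put $\delta=\frac12+\varepsilon$. Call $x$ *bad* if $x\in Q_s\cap Q_t$ for some $s,t\in S$ with $d(s,t)\ge\delta n$.

**Lemma 2.** *The set $B$ of bad points has size $o(3^n)$.*

*Proof.* Since $\delta>\frac12$, we can fix a small $\theta\in(0,1)$ with $1+\theta/2<(1+\theta)^\delta$. For each bad $x$, choose a pair $(s(x),t(x))$ witnessing that it is bad. The sets $B_t=\{x\in B:t(x)=t\}\subseteq Q_t$ partition $B$. We estimate
$$\Sigma=\sum_{t\in S}\ \sum_{x,z\in B_t}\theta^{d(x,z)}$$
in two ways.

The matrix $(\theta^{d(x,z)})_{x,z\in Q_t}$ is the $n$th tensor power of $\left(\begin{smallmatrix}1&\theta\\ \theta&1\end{smallmatrix}\right)$. It is therefore positive semidefinite, and the constant vector is an eigenvector with eigenvalue $(1+\theta)^n$. Projecting the indicator of $B_t$ onto this eigenvector and then applying Cauchy–Schwarz gives
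$$
\Sigma\ \ge\ (1+\theta)^n\sum_{t\in S}\frac{|B_t|^2}{2^n}\ \ge\ (1+\theta)^n\frac{|B|^2}{2^n|S|}.\tag{1}
$$

For the other direction, note that if $z\in Q_t$, then for every $s$,
$$\sum_{x\in Q_s\cap Q_t}\theta^{d(x,z)}=(1+\theta)^{n-d(s,t)}\,\theta^{\,n-d(s,z)}.$$
Indeed, the sum factors over the coordinates. A coordinate with $s_i=t_i$ contributes $1+\theta$. In any other coordinate $x_i$ is forced, and the contribution is $\theta$ if $z_i=s_i$ and $1$ otherwise.

In $\Sigma$, fix $z$, which determines $t$, and group the points $x\in B_t$ by $s=s(x)$. Each nonempty group lies in $Q_s\cap Q_t$ and has $d(s,t)\ge\delta n$. So
$$
\Sigma\ \le\ (1+\theta)^{(1-\delta)n}\sum_{s\in S}\sum_{z\in\mathbb Z_3^n}\theta^{\,n-d(s,z)}=(1+\theta)^{(1-\delta)n}\,|S|\,(2+\theta)^n.\tag{2}
$$
Comparing (1) and (2), and using $2^n|S|\le2\cdot3^n$, we get
$$|B|^2\le\bigl(2^n|S|\bigr)^2\left(\frac{1+\theta/2}{(1+\theta)^\delta}\right)^n=o(9^n).\qquad\blacksquare$$

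**Proof that $\Lambda_3\ge16/9$.** Given a point $x$ and a direction $i$, sort the $m(x)$ cubes $Q_s$ of the cover that contain $x$ by the value of $s_i$. There are two possible values, so we get two groups, of sizes $b$ and $c$ with $b+c=m(x)$. Call the unordered pair $(b,c)$ the *split* of $x$ in direction $i$, and assign it a weight $w(x,i)$:

| split | $(1,0)$ | $(2,0)$ | $(1,1)$ | $(3,0)$ | $(2,1)$ | $b+c\ge4$ |
|---|---|---|---|---|---|---|
| weight | 3 | 2 | 10 | 3 | 11 | 12 |

**(a)** *On each line in direction $i$, the three weights $w(x,i)$ sum to at least $16$.*

Among the cubes of the cover that meet the line, let $a,b,c$ be the numbers with $s_i=0,1,2$ respectively. The three points of the line have splits $(b,c)$, $(a,c)$ and $(a,b)$. Every point is covered, so at most one of $a,b,c$ is zero. If none is zero, each weight is at least $10$. Otherwise we may assume $a\ge b\ge1$ and $c=0$, and the sum is

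- $3+3+10=16$ if $(a,b)=(1,1)$;
- $3+2+11=16$ if $(a,b)=(2,1)$;
- at least $2+2+12=16$ if $a+b\ge4$.

**(b)** *If $x$ is not bad, the average of $w(x,i)$ over $i$ is at most $3m(x)+12\varepsilon$.*

This is immediate if $m(x)=1$ or $m(x)\ge4$. For a split $(b,c)$ in direction $i$, the product $bc$ counts the pairs of cubes $Q_s,Q_t$ of the cover through $x$ with $s_i\ne t_i$. Since $x$ is not bad, the average of $bc$ over $i$ is at most $\delta\binom{m(x)}2$.

- If $m(x)=2$, then $w=2+8bc$, with average at most $2+8\delta=6+8\varepsilon$.
- If $m(x)=3$, then $w=3+4bc$, with average at most $3+12\delta=9+12\varepsilon$.

Now average $w(x,i)$ over all $x$ and $i$. The lines in each direction partition the torus, so by (a) the average is at least $16/3$. Using (b), and the bound $w\le12$ at bad points, we obtain
$$\frac{16}3\le3\rho_n+12\varepsilon+\frac{12|B|}{3^n}.$$
Let $n\to\infty$, apply Lemma 2, and then let $\varepsilon\to0$. This gives $\Lambda_3\ge16/9$ and completes the proof of the Theorem. $\blacksquare$

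**Remark.** The same proof gives $\Lambda_3\ge38/21$. For $m(x)=1,2,3,4$ and $m(x)\ge5$, use respectively the weights
$$7,\qquad 4+20bc,\qquad 3+12bc,\qquad 22+2bc,\qquad 35.$$
The average in (b) is now at most $7m(x)+36\varepsilon$. In (a), if $abc>0$, each weight is at least $24$. If $c=0$, the cases $(a,b)=(1,1),(2,1),(3,1),(2,2)$ give
$$7+7+24=7+4+27=7+3+28=4+4+30=38,$$
and $a+b\ge5$ gives at least $3+3+35$. Hence $38/3\le7\Lambda_3$. We do not know whether $\Lambda_3=2$.
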